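\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\Oref}{\Omega_{ref}}
\newcommand{\PM}{\underline{M}}

\title{A One-Test-Function Proof That $hp$ Triangular Finite Elements\\ Have No Accurate Diagonal Pseudo-Mass Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A continuous finite element method can be advanced in time cheaply if its mass matrix can be replaced by an accurate diagonal one. Appleton and Helenbrook proved that this is impossible for the space $\T(p)$ of polynomials of degree at most $p\ge 2$ on a triangle: whichever continuous basis is used, no diagonal pseudo-mass matrix projects all of $\T(p-1)$ exactly. In this article their theorem is proved in a few lines. From any edge function, one polynomial is written down whose projection must be wrong. The proof needs no reference basis, no change of basis, and no analysis of a linear system. It also shows which off-diagonal entries an accurate pseudo-mass matrix cannot do without.
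\end{abstract}

\noindent\textbf{AMS subject classifications.} 65M60, 65N30, 65D32

\section{Introduction}\label{Sec:Intro}

On quadrilaterals, the spectral element method (SEM) owes much of its efficiency in unsteady problems to Gauss--Lobatto integration \cite{KS}. This rule turns the mass matrix into a diagonal \emph{pseudo-mass matrix}, and the resulting approximate projection onto polynomials of degree $p$ still reproduces those of degree $p-1$. Triangles are better suited to unstructured meshes, so it is natural to ask for a continuous triangular finite element method (TFEM) with the same two properties.

Accurate diagonal matrices are available on triangles when the polynomial space is enriched with interior functions of higher degree \cite{CJRT,Mulder}. For the standard space $\T(p)$ the answers are negative. Helenbrook \cite{Helenbrook} showed that the Gauss--Lobatto rule needed for a nodal method does not exist. Xu \cite{Xu} strengthened this to a lower bound on the number of nodes, using the restriction of a rule to functions that vanish on the boundary. Appleton and Helenbrook \cite[Thm.~3.2]{AH} then excluded every continuous basis, nodal or modal. Their proof, the only one we know of, writes the unknown basis as a block transformation of the modified Dubiner basis \cite{Dubiner} and inverts that transformation. It then extracts $p(p-1)/2$ homogeneous equations for one edge function, and shows that their matrix is the product of a change of basis and a positive definite matrix.

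The present proof replaces that system with one scalar equation. In barycentric coordinates an edge function has the form $\lambda_B\lambda_C\,q$, and we test it against $\lambda_A\,q$. Two ingredients are due to \cite[proof of Thm.~3.1]{AH}: factoring out barycentric coordinates, and using the positivity of the weight $\lambda_A\lambda_B\lambda_C$. What is added here is the choice of the test function from the edge function itself, together with a restriction to the edge that takes the place of the block inversion. No result from the papers above is used in the proof.

The paper begins by recalling the bases that are suitable for a continuous method. Pseudo-mass matrices are then defined and the theorem is proved. Finally, the same equation is applied to matrices that are not diagonal, including the lower-triangular one found in \cite{AH}.

\section{High-Order Continuous Triangular Elements}\label{Sec:Elements}

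This section fixes the setting, which is that of \cite{AH}. The reference element is
\[
\Oref=\{(r,s) \mid r,s\ge -1,\ r+s\le 0\},
\]
and $\T(p)$ is the space of real polynomials in $(r,s)$ of total degree at most $p$. The vertices are $V_A=(-1,1)$, $V_B=(-1,-1)$, and $V_C=(1,-1)$, and the edges opposite them are $E_A$, $E_B$, and $E_C$. The barycentric coordinates
\[
\lambda_A=\frac{1+s}{2},\qquad \lambda_B=-\frac{r+s}{2},\qquad \lambda_C=\frac{1+r}{2}
\]
vanish on $E_A$, $E_B$, and $E_C$ respectively, and are positive in the interior of $\Oref$.

\subsection{Bases for Continuous Methods}\label{Sec:Bases}

Following \cite{Dubiner} and \cite[\S2.1]{AH}, a basis $\vec\psi=(\psi_j)$ of $\T(p)$ is called a \emph{$C^0$ basis} if it consists of
\begin{itemize}
\item one \emph{vertex function} for each vertex, nonzero there and zero on the opposite edge;
\item $p-1$ \emph{edge functions} for each edge, not identically zero on that edge and zero on the other two;
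\item $(p-1)(p-2)/2$ \emph{interior functions}, zero on all three edges.
\end{itemize}
No symmetry, hierarchy, or nodal property is assumed. In particular, all of the transformed Dubiner bases of \cite[\S3.1]{AH} are $C^0$ bases.

For an edge $E$, let $J(E)$ be the set of indices $j$ for which $\psi_j$ is not identically zero on $E$. It lists the $p-1$ edge functions of $E$ and the vertex functions of its two endpoints, so it has $p+1$ elements. The following standard fact is what allows neighboring elements to be joined by matching coefficients.

\begin{lemma}\label{Lem:Edge}
Let $\vec\psi$ be a $C^0$ basis of $\T(p)$. If $f=\sum_j u_j\psi_j$ vanishes on an edge $E$, then $u_j=0$ for all $j\in J(E)$.
\end{lemma}

\begin{proof}
Restricting $\T(p)$ to $E$ gives all polynomials of degree at most $p$ in one variable, a space of dimension $p+1$. The $p+1$ functions $\psi_j|_E$ with $j\in J(E)$ span this space, so they are linearly independent. The claim follows from $0=f|_E=\sum_{j\in J(E)}u_j\,\psi_j|_E$.
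\end{proof}

\section{Diagonal Pseudo-Mass Matrices}\label{Sec:Diagonal}

The $L_2$ projection of $f$ onto $\T(p)$ has the coefficient vector $M^{-1}\int_{\Oref} f\vec\psi\,d\Omega$, where $M=\int_{\Oref}\vec\psi\,\vec\psi^{\,T}d\Omega$ is the mass matrix. A \emph{pseudo-mass matrix} is any nonsingular real matrix $\PM$ used instead of $M$ in this formula. It is \emph{$k$-exact} if the modified formula still returns the coefficients of $f$ for every $f\in\T(k)$. Equivalently, for every index $i$,
\begin{equation}\label{Eq:Exact}
\sum_j \PM_{ij}\,u_j=\int_{\Oref} f\,\psi_i\,d\Omega
\qquad\text{whenever}\qquad f=\sum_j u_j\psi_j\in\T(k).
\end{equation}

\subsection{Nonexistence of a $(p-1)$-Exact Diagonal TFEM}\label{Sec:Proof}

\begin{theorem}[Appleton and Helenbrook]\label{Thm:Main}
Let $p\ge 2$. No $C^0$ basis of $\T(p)$ admits a $(p-1)$-exact diagonal pseudo-mass matrix.
\end{theorem}

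\begin{proof}
Suppose that $D$ is such a matrix for the basis $\vec\psi$, and let $\psi_i$ be one of the $p-1\ge 1$ edge functions of $E_A$. Write $\psi_i$ as a polynomial in $\lambda_B$ and $\lambda_C$. It vanishes when either variable is zero, so each of its monomials contains both, and
\[
\psi_i=\lambda_B\lambda_C\,q\qquad\text{with } 0\ne q\in\T(p-2).
\]
Take $f=\lambda_A\,q=\sum_j u_j\psi_j$. Then $f$ lies in $\T(p-1)$ and vanishes on $E_A$, so $u_i=0$ by Lemma~\ref{Lem:Edge}. Equation \eqref{Eq:Exact} now gives the contradiction
\[
0=D_{ii}\,u_i=\int_{\Oref} f\,\psi_i\,d\Omega=\int_{\Oref}\lambda_A\lambda_B\lambda_C\,q^2\,d\Omega>0. \qedhere
\]
\end{proof}

The range $p\ge2$ is the one treated in \cite{AH}, and it cannot be enlarged: for $p=1$ there are no edge functions, and row-sum lumping reproduces constants. The proof makes no assumption on the signs of the entries of $D$. It is also unchanged if $d\Omega$ is multiplied by a positive integrable weight, such as a variable density or the Jacobian of a curved element.

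The proof also shows where triangles differ from quadrilaterals. On $[-1,1]^2$, an SEM edge function for the edge $y=-1$ has the form $(1-x^2)(1-y)\,q$, where $q$ has degree $p-1$ in $y$. The corresponding test function $(1+y)\,q$ has degree $p$ in $y$, so the SEM is not required to reproduce it. On the triangle, exchanging two linear factors for one lowers the total degree to $p-1$.

\section{Lower-Triangular Methods}\label{Sec:Lower}

In this section the same test function is applied to a general pseudo-mass matrix. It shows that allowing couplings within an edge, or between an edge and its endpoints, is not enough to recover accuracy.

\begin{corollary}\label{Cor:Coupling}
Let $p\ge2$, let $\PM$ be a $(p-1)$-exact pseudo-mass matrix for a $C^0$ basis of $\T(p)$, and let $\psi_i$ be an edge function of an edge $E$. Then $\PM_{ij}\ne0$ for some $j\notin J(E)$. In particular, $\PM$ cannot be block diagonal with one block for each vertex, each edge, and the interior.
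\end{corollary}

\begin{proof}
Relabel the vertices so that $E=E_A$, and take $q$ and $f$ as in the proof of Theorem~\ref{Thm:Main}. By Lemma~\ref{Lem:Edge}, equation \eqref{Eq:Exact} reduces to
\begin{equation}\label{Eq:Coupling}
\sum_{j\notin J(E_A)}\PM_{ij}\,u_j=\int_{\Oref}\lambda_A\lambda_B\lambda_C\,q^2\,d\Omega>0,
\end{equation}
so some term on the left is nonzero.
\end{proof}

\subsection{A Brief Check for $p=3$}\label{Sec:Check}

Equation \eqref{Eq:Coupling} can be compared with the $2$-exact lower-triangular matrix $L$ computed in \cite[\S4.1]{AH}. There the first edge function of $E_A$ is $\psi_4=\lambda_B\lambda_C\,q$ with $q=1-\frac72\lambda_A$. Outside $J(E_A)$, row $4$ of $L$ is allowed only the entry $L_{41}$, which belongs to the vertex function $\psi_1$ of $V_A$. Since $\psi_1(V_A)=1$ and all other basis functions vanish at $V_A$, the function $f=\lambda_Aq$ has $u_1=f(V_A)=-\frac52$. Using $\int_{\Oref}\lambda_A^a\lambda_B\lambda_C\,d\Omega=4\,a!/(a+4)!$, equation \eqref{Eq:Coupling} becomes
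\[
-\frac52\,L_{41}=\frac1{30}-\frac{7}{90}+\frac{49}{4}\cdot\frac1{210}=\frac1{72}.
\]
Hence $L_{41}=-1/180$, which is the value reported in \cite{AH}.

\section{Conclusion}\label{Sec:Conclusion}

The theorem of Appleton and Helenbrook (Thm.~\ref{Thm:Main}) has been proved for all $p\ge2$ and all $C^0$ bases by testing the edge function $\lambda_B\lambda_C\,q$ against the polynomial $\lambda_A\,q$. The coefficient in question must be zero because the test function vanishes on the edge, while the integral that is supposed to produce it is positive. For the same reason, every $(p-1)$-exact method must couple each edge function to a basis function that vanishes on its edge, as the lower-triangular method of \cite{AH} does.

\end{document}
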